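# The Schur–Göllnitz hierarchy beyond four colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alladi, Andrews and Berkovich extended the partition theorems of Schur and Göllnitz to four primary colors, using a four-parameter key identity and an unexpected quaternary color. They asked for an extension to five or more primary colors, and for a bounded version of their identity. We prove an explicit key identity for every number $n$ of primary colors, and a version with $n$ independent bounds. We deduce a partition theorem for every $n$ which is exactly theirs when $n=4$. Its higher colors are counted by Donaldson–Thomas invariants of the crossing graph of the chords of an $n$-gon. Finally, we show that their theorem has no five-color extension of the same form with finitely many colors.

## 1. Introduction and results

Write $(a)_k=\prod_{j=0}^{k-1}(1-aq^j)$ and $T_k=k(k+1)/2$. Let $\chi(\cdot)$ be $1$ or $0$ according as a statement is true or false. Fix $n\ge2$. The product
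$$\Pi=(-qx_1)_\infty\cdots(-qx_n)_\infty$$
counts partitions into distinct colored parts in the *primary colors* $A_1,\dots,A_n$.

### Previous results

Alladi and Gordon [AG] for $n=2$, and Alladi, Andrews and Gordon [AAG] for $n=3$, showed that $\Pi$ also counts partitions with gap conditions in the primary colors and the *secondary colors* $A_iA_j$, $i<j$. These results refine the theorems of Schur and Göllnitz. Each is equivalent to a $q$-series identity, called its *key identity*.

Alladi, Andrews and Berkovich [AAB] settled a thirty-year-old problem of Andrews by finding the case $n=4$. It needs the quaternary color $A_1A_2A_3A_4$ but no ternary colors. They observed that it was unknown how far this hierarchy extends. In their §7 they raised the problems of five or more primary colors and of a bounded key identity.

The strongest later result I know is due to Konan [K1, K2]. He proved the case $n=4$ bijectively, and obtained a theorem for all $n$ in which forbidden patterns replace the quaternary color. For $n\ge5$ there are infinitely many such patterns, determined by a nonlocal condition. His theorem provides neither a key identity nor the higher colors.

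Other interpretations of $\Pi$ use different alphabets and gap conditions [CL, K3]. Bounded key identities were known for $n\le3$ [AB, BR].

### The key identity

Place $1,\dots,n$ in order on a circle. A *diagram* is a family $m=(m_{ij})_{i<j}$ of nonnegative integers, where $m_{ij}$ is the multiplicity of the chord $ij$. Let $|m|=\sum m_{ij}$, and let $\deg_i m$ be the number of chords at $i$. Put
$$\operatorname{cr}(m)=\sum_{i<k<j<l}m_{ij}m_{kl},\qquad r_s(m)=\sum_{s<i<j}m_{ij}.$$
For $a\in\mathbb Z_{\ge0}^n$ put $\tau=a_1+\dots+a_n+|m|$ and
$$E(a,m)=T_\tau+\sum_{i<j}T_{m_{ij}}-\operatorname{cr}(m),$$
$$\mathcal B(a,m)=\sum_{s=1}^n q^{a_1+\dots+a_{s-1}-r_s(m)}(1-q^{a_s})+q^{a_1+\dots+a_n}.$$

**Theorem 1.** *For all $n\ge 2$ and $N_1,\dots,N_n\ge0$,*
$$\sum_{a_i+\deg_i m=N_i}\frac{q^{E(a,m)}\,\mathcal B(a,m)}{\prod_i(q)_{a_i}\prod_{i<j}(q)_{m_{ij}}}=\prod_{i=1}^n\frac{q^{T_{N_i}}}{(q)_{N_i}}.$$

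For $n=2,3$ these are the key identities of [AG] and [AAG]. For $n=4$, formula (8) below converts it into the identity of [AAB].

### The partition theorem

In independent variables $y_{ij}$, define
$$\mathcal J(y;q)=\sum_m w(m)\,y^m,\qquad w(m)=q^{-\operatorname{cr}(m)}\prod_{i<j}\frac{q^{T_{m_{ij}}}}{(q)_{m_{ij}}}.$$
With $\mu$ the Möbius function, define $\Omega_m(q)$ by
$$\sum_{m\ne0}(-1)^{|m|}\Omega_m(q)\,y^m=(1-q)\sum_{k\ge1}\frac{\mu(k)}k\log\mathcal J\big((-y_{ij}^k);q^k\big).\tag{1}$$
We show in §4 that $\Omega_m$ is a Laurent polynomial with nonnegative integer coefficients.

For each diagram $m$ with $|m|\ge2$ and each integer $h$, introduce $[q^h]\Omega_m$ *higher colors* $c$. Each has diagram $m_c=m$, height $h_c=h$, length $\ell_c=|m|$ and content $\gamma_c=(\deg_im)_i$. Primary and secondary colors have length $1$ and their evident contents. Call the whole alphabet $\mathcal C_n$. The content of a partition is the sum of the contents of its parts.

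Fix any total order on the higher colors. Order the other colors as in [AAB, K2]:
$$A_1A_2<\dots<A_1A_n<A_1<A_2A_3<\dots<A_2A_n<A_2<\dots<A_{n-1}A_n<A_{n-1}<A_n.$$
In a colored partition, let $\tau$ be the number of primary and secondary parts, and $\nu_c$ the number of parts of higher color $c$. Consider these conditions.

* **(G1)** Secondary parts are at least $2$. The primary and secondary parts have distinct sizes. If two of them differ by exactly $1$, then they have the same primary color or the larger part has the greater color.
* **(G2)** Parts of the same higher color $c$ differ by at least $\ell_c^2+\chi(\ell_c\text{ odd})$.
* **(G3)** Let $A_s$ be the color of the part of size $1$, with $s=n$ if there is no such part. Every part of higher color $c$ is at least
$$T_{\ell_c}+h_c+\ell_c\Big(\tau+\sum_{c'<c}\ell_{c'}\nu_{c'}\Big)-r_s(m_c).$$

**Theorem 2.** *The generating function, by size and content, of partitions in the colors $\mathcal C_n$ satisfying* (G1)–(G3) *is $\Pi$.*

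For $n\le3$ there are no higher colors. For $n=4$ there is one, with diagram $\{13,24\}$ and height $1$. Its parts differ by at least $4$ and are at least $4+2\tau-\chi(s=1)$. This is precisely Theorem 6 of [AAB].

### Why infinitely many colors are needed

In all these theorems the colors become independent, apart from initial conditions, once a staircase $1,2,3,\dots$ is subtracted. To formalize this, let $\Lambda$ be the linear map $z^k\mapsto q^{T_k}$, applied coefficientwise in $x$. It restores the staircase. Put
$$\mathcal A=\mathbb Q[q^{\pm1},z][[x_1,\dots,x_n]].$$

An *alphabet* is a set of colors $c$, each with a nonzero content $\gamma_c\in\mathbb Z_{\ge0}^n$, an integer length $\ell_c\ge1$ and a sign $\varepsilon_c=\pm1$. We require finitely many colors of each content. The *degree* of $c$ is $|\gamma_c|=\sum_i\gamma_{c,i}$. The alphabet is *admissible* if there is an $R\in\mathcal A$, with $R=1$ at $x=0$, such that
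$$\Lambda\Big(R\prod_c(\varepsilon_cx^{\gamma_c}z^{\ell_c})_\infty^{-\varepsilon_c}\Big)=\Pi.\tag{2}$$
The sign records whether parts may repeat after the subtraction. The factor $R$ allows arbitrary lower bounds, which may depend on the small parts present. The identity of [AAB] is put in this form in their §5. More generally, $\mathcal C_n$ is admissible, with $\varepsilon_c=1$ for primary colors and $\varepsilon_c=(-1)^{\ell_c}$ otherwise (§4).

**Theorem 3.**

(a) *Let $n\ge5$. Suppose that the colors of an admissible alphabet which involve only $A_1,\dots,A_4$ are the eleven colors of $\mathcal C_4$. Then the alphabet is infinite, whatever the contents, lengths and signs of its other colors.*

(b) *Suppose that in an admissible alphabet the colors of degree $1$ have $\ell=\varepsilon=1$, and those of degree $2k$ have $\ell=k$ and $\varepsilon=(-1)^k$. Then it has the same number of colors of each content as $\mathcal C_n$. In particular it has no colors of odd degree $\ge3$.*

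(c) *The number $b_\ell$ of colors of degree $2\ell$ in $\mathcal C_n$ is determined by*
$$\prod_{\ell\ge1}\big(1-(-t^2)^\ell\big)^{(-1)^{\ell-1}\ell b_\ell}=\left(\frac{\cosh n\theta}{\cosh (n-2)\theta}\right)^{n},\qquad t=\frac{\sinh2\theta}{\cosh(n-2)\theta}.$$
*For $n=5$ and $\ell=2,3,4,\dots$ this gives*
$$b_\ell=\frac5{2\ell^2}\sum_{k\mid\ell}(-1)^{\ell-k}\mu(\ell/k)\binom{2k}k=5,\ 5,\ 10,\ 25,\ 65,\dots$$

So the hierarchy continues for all $n$, but with finite alphabets it ends at $n=4$.

### A companion theorem and a bounded identity

Theorem 3 concerns identities of the form (2). Outside that form, the higher colors can be removed without introducing forbidden patterns. Put
$$\Delta(ij,i'j')=\begin{cases}2& i\le i'\text{ and }j\le j',\\ 0& i>j',\\ 1&\text{otherwise.}\end{cases}$$
This is Konan's gap table for secondary parts [K2].

**Theorem 4.** *$\Pi$ is the generating function of the partitions in primary and secondary colors with the following properties.*

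1. *The primary parts, taken alone, satisfy* (G1). *Let $p$ be their number, and define $s$ as in* (G3).
2. *List the secondary parts decreasingly, by size and then by color. A part of color $A_iA_j$ exceeds the next one, of color $A_{i'}A_{j'}$, by at least $\Delta(ij,i'j')$.*
3. *The last secondary part, of color $A_iA_j$ say, is at least $p+2-\chi(i>s)$.*

For the bounded identity, write $\mathcal B(a,m)=\sum_{u\in U}\operatorname{sgn}(u)\,q^{u(a,m)}$. Here $U$ lists the linear forms

* $a_1+\dots+a_{s-1}-r_s(m)$ for $1\le s\le n$, with sign $+$;
* $a_1+\dots+a_s-r_s(m)$ for $1\le s<n$, with sign $-$.

Let $u_i$ and $u_{ij}$ be the coefficients of $a_i$ and $m_{ij}$ in $u$. Let $\kappa_{ij}$ be the number of chords of $m$ crossing $ij$. For $P\in\mathbb Z$ and $k\ge0$ put ${P\brack k}=(q^{P-k+1})_k/(q)_k$.

**Theorem 5.** *For all integers $L_i,N_i\ge0$,*
$$\sum_{u,u'\in U}\operatorname{sgn}(u)\operatorname{sgn}(u')\sum_{a_i+\deg_im=N_i}q^{E(a,m)+u(a,m)}\prod_i{L_i-\tau+a_i-u_i-u_i'\brack a_i}\prod_{i<j}{L_i+L_j-\tau+\kappa_{ij}-u_{ij}-u_{ij}'\brack m_{ij}}$$
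*equals $\displaystyle\prod_iq^{T_{N_i}}{L_i\brack N_i}$.*

Letting all $L_i\to\infty$ recovers Theorem 1. For $n=3$ these bounds differ from those of [AB, BR].

Apart from classical $q$-binomial identities, the only outside input is a theorem of Efimov, stated in §4. Theorems 1, 3(a), 4 and 5 do not use it.

## 2. A rotation principle

We work in $\mathbb Q((q))[z][[x_1,\dots,x_n]]$. Since $T_{k+1}=T_k+k+1$, every $g$ in this ring satisfies
$$\Lambda\big(zg(z)-qg(qz)\big)=0.\tag{3}$$
Let $\rho$ be the automorphism fixing $q$ and $z$, with $\rho x_i=x_{i+1}$ for $i<n$ and $\rho x_n=qx_1$. It commutes with $\Lambda$.

For $0\le s\le n$ put
$$P_s=\prod_{i\le s}\frac1{(qx_iz)_\infty}\prod_{i>s}\frac1{(x_iz)_\infty}.$$
Then $P_n(z)=P_0(qz)$, and for $1\le s\le n$,
$$\rho P_{s-1}=P_s,\qquad P_{s-1}-P_s=x_szP_{s-1}.$$

**Proposition 6.** *Let $J_0,\dots,J_n$ be series equal to $1$ at $x=0$, and put $K_s=\rho J_{s-1}$. Suppose that*
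$$J_{n-1}(z)=J_n(z)=J_0(qz),\tag{4}$$
$$J_s=K_s+qzx_1\sum_{t=2}^sx_tK_t\qquad(1\le s\le n).\tag{5}$$
*Then $\Lambda F=\Pi$, where*
$$F=\sum_{s=1}^n(P_{s-1}-P_s)J_s+P_nJ_n.\tag{6}$$

*Proof.* By (4), the last two terms of (6) add up to $P_{n-1}J_{n-1}$. Hence
$$\rho F=\sum_{s=2}^n(P_{s-1}-P_s)K_s+P_nK_n.$$
Now substitute (5) into (6). The coefficient of $qzx_1x_tK_t$ telescopes to $P_{t-1}$, so
$$\begin{aligned}F&=x_1zP_0K_1+\rho F+qx_1\sum_{t=2}^nx_tzP_{t-1}K_t\\&=x_1zP_0K_1+\rho F+qx_1(\rho F-P_nK_n).\end{aligned}$$
Put $g=P_0K_1$. By (4), $g(qz)=P_nK_n$. Therefore
$$F-(1+qx_1)\rho F=x_1\big(zg(z)-qg(qz)\big).$$
By (3), $G=\Lambda F$ satisfies $G=(1+qx_1)\rho G$. So does $\Pi$. Thus $G/\Pi$ is fixed by $\rho^n$, which multiplies every $x_i$ by $q$. It follows that $G/\Pi$ equals its constant term $1$. ∎

## 3. Proof of Theorem 1

Take
$$J_s=\sum_mw(m)\,q^{-r_s(m)}x^{\deg m}z^{|m|},$$
which is $\mathcal J$ at $y_{ij}=q^{-\chi(i>s)}x_ix_jz$. Expand the $P_s$ in (6) by Euler's formula $1/(X)_\infty=\sum_k X^k/(q)_k$. The coefficient of $x^N$ in $\Lambda F$ is then the left side of Theorem 1. The coefficient of $x^N$ in $\Pi$ is the right side. So it suffices to verify (4) and (5).

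Equation (4) holds because $r_{n-1}=r_n=0$ and $r_0(m)=|m|$.

The weight $w$ is invariant under rotation of the circle. Relabel the vertices by $i\mapsto i+1$ modulo $n$. Then $r_{s-1}(m)$ becomes $r_s(m)+\sum_{j>s}m_{1j}$, while $\rho$ contributes $q^{\deg_1m}$. Hence
$$K_s=\sum_mw(m)\,q^{m_{12}+\dots+m_{1s}-r_s(m)}x^{\deg m}z^{|m|}.$$
In particular $K_1=J_1$. So (5) is equivalent to
$$J_s-K_s-J_{s-1}+K_{s-1}=qzx_1x_sK_s\qquad(2\le s\le n).\tag{7}$$

**The cases $s=2$ and $s=n$.** A chord $ij$ that crosses no other chord enters $\mathcal J$ only through a factor $(-qy_{ij})_\infty$. Applying this to the chords $12$ and $1n$ gives
$$J_2=(1+qzx_1x_2)K_2,\qquad K_{n-1}=(1+qzx_1x_n)K_n.$$
Since $J_1=K_1$ and $J_n=J_{n-1}$, both cases follow.

**The case $n=4$, $s=3$.** By Euler's formula and the $q$-binomial theorem,
$$\sum_{a,b\ge0}\frac{q^{T_a+T_b-ab}X^aY^b}{(q)_a(q)_b}=(-qX)_\infty\sum_{b\ge0}\frac{(-1/X)_b}{(q)_b}(qXY)^b=\frac{(-qX)_\infty(-qY)_\infty}{(qXY)_\infty}.$$
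Only the chords $13$ and $24$ cross, so
$$\mathcal J=\frac{\prod_{i<j}(-qy_{ij})_\infty}{(qy_{13}y_{24})_\infty}\qquad(n=4).\tag{8}$$
(Expanding the denominator produces the index $Q$ of [AAB].) With $Y_{ij}=x_ix_jz$ we get
$$\frac{K_3}{J_3}=\frac{1-qY_{13}Y_{24}}{(1+qY_{12})(1+qY_{13})},\qquad\frac{J_2}{J_3}=1+Y_{34},\qquad\frac{K_2}{J_3}=\frac{1+Y_{34}}{1+qY_{12}}.$$
Since $Y_{12}Y_{34}=Y_{13}Y_{24}$,
$$\frac{J_3-J_2+K_2}{J_3}=\frac{1-qY_{12}Y_{34}}{1+qY_{12}}=(1+qY_{13})\frac{K_3}{J_3}.$$
This is (7).

**The case $n>4$, $2<s<n$.** We use induction on $n$. Divide the vertices into four blocks
$$\{1\},\qquad V=\{2,\dots,s-1\},\qquad\{s\},\qquad V'=\{s+1,\dots,n\}.$$
In each of $J_s,K_s,J_{s-1},K_{s-1}$, the extra power of $q$ attached to a chord depends only on the blocks containing its ends. In all four series it is $q^{-\eta}$ for a chord inside $V$ or $V'$, where $\eta=0$ for $V$ and $\eta=1$ for $V'$.

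One of $V,V'$ contains two adjacent vertices $v,v+1$. Given $m$, delete the chords joining them, which cross nothing, and merge the two vertices. This gives a diagram $\bar m$ on $n-1$ vertices.

List the other vertices as $j_1,j_2,\dots$ in cyclic order after $v+1$. Suppose $\bar m$ has $k_i$ chords from the merged vertex to $j_i$, and put $k=\sum k_i$. To undo the merging, we choose the number $k_i'$ of them that end at $v$. Chords from $v$ to $j_i$ cross chords from $v+1$ to $j_l$ exactly when $i<l$. All other crossings are those of $\bar m$.

Note that $q^{T_k}/(q)_k=(-1)^k/(q^{-1};q^{-1})_k$. So, apart from the deleted chords, the choices with $\sum k_i'=k'$ have total weight
$$w(\bar m)\sum_{\sum k_i'=k'}q^{-\sum_{i<l}k_i'(k_l-k_l')}\prod_i{k_i\brack k_i'}_{1/q}=w(\bar m){k\brack k'}_{1/q},$$
by the $q$-Vandermonde identity.

Let $X$ be the variable of the merged vertex. We have shown that each of the four series is the image of its counterpart on $n-1$ vertices under one and the same map,
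$$X^k\longmapsto(-q^{1-\eta}x_vx_{v+1}z)_\infty\sum_{k'=0}^k{k\brack k'}_{1/q}x_v^{k'}x_{v+1}^{k-k'},$$
extended linearly over $z$ and the other variables. This map commutes with multiplication by $qzx_1x_s$. Hence (7) follows from the case of $n-1$ vertices. ∎

## 4. Proof of Theorem 2

**Efimov's theorem** [E, Corollary 4.1]. *Let $(\alpha_{ef})$ be a finite symmetric matrix of nonnegative integers, and put $\langle m,m\rangle=\sum_em_e^2-\sum_{e,f}\alpha_{ef}m_em_f$. Then*
$$\sum_m\frac{(-q^{1/2})^{\langle m,m\rangle}\,t^m}{\prod_e(q)_{m_e}}=\prod_{m\ne0}\prod_{k\in\mathbb Z}(q^{k/2}t^m)_\infty^{(-1)^{k-1}c_{m,k}}$$
*with nonnegative integers $c_{m,k}$. For each $m$ only finitely many are nonzero, and these have $k\ge\langle m,m\rangle$ and $k\equiv\langle m,m\rangle\pmod 2$.*

The $c_{m,k}$ are the Donaldson–Thomas invariants of the quiver with matrix $\alpha$. Let $e,f$ run over the chords, take $\alpha_{ef}=\chi(e\text{ crosses }f)$, and put $t_e=-q^{1/2}y_e$. The sum becomes $\mathcal J$. Each factor becomes
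$$(\varepsilon q^hy^m)_\infty^{-\varepsilon c_{m,k}},\qquad \varepsilon=(-1)^{|m|},\quad h=\tfrac12(k+|m|)\in\mathbb Z.$$
Taking logarithms and applying Möbius inversion identifies $c_{m,k}$ with $[q^h]\Omega_m$ as defined in (1). The coefficient of $y_e$ in $\mathcal J$ is $q/(1-q)$, so $\Omega_m=q$ when $|m|=1$. Thus
$$\mathcal J=\prod_{i<j}(-qy_{ij})_\infty\prod_{c\text{ higher}}(\varepsilon_cq^{h_c}y^{m_c})_\infty^{-\varepsilon_c}.\tag{9}$$

The inequality on $k$ gives $h_c\ge\ell_c-\binom{\ell_c}2$. Also $r_s(m_c)\le\ell_c\tau$, because $s<n$ forces $\tau\ge1$. So the bound in (G3) is at least $2\ell_c$, and all parts are positive.

Now take a partition satisfying (G1)–(G3). Subtract $1,2,\dots,\tau$ from its primary and secondary parts, in increasing order. Condition (G1) says exactly that:

* the results are nonnegative and weakly increasing, by size and then by color;
* no secondary colored value is repeated;
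* the first result is not a secondary $0$.

Let $z$ record total length. The partition has a part $1$ of color $A_s$ exactly when the first result is a $0$ of color $A_s$. The colors in which $0$ may then occur are $A_i$ with $i\ge s$ and $A_iA_j$ with $i>s$. So these results have generating function
$$(P_{s-1}-P_s)\prod_{i<j}(-q^{1-\chi(i>s)}x_ix_jz)_\infty.$$
If there is no part $1$, they have generating function $P_n\prod_{i<j}(-qx_ix_jz)_\infty$.

For a higher color $c$ put $\tau_c=\tau+\sum_{c'<c}\ell_{c'}\nu_{c'}$. From its $j$-th smallest part subtract
$$\sum_{i=1}^{\ell_c}\big(\tau_c+(j-1)\ell_c+i\big)=\ell_c\tau_c+(j-1)\ell_c^2+T_{\ell_c}.$$
By (G2) and (G3), what remains is an arbitrary multiset of integers $\ge h_c-r_s(m_c)$, without repetition if $\ell_c$ is odd. Its generating function is
$$\big(\varepsilon_cq^{h_c-r_s(m_c)}x^{\gamma_c}z^{\ell_c}\big)_\infty^{-\varepsilon_c}.$$

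These subtractions are reversible. In total they remove $T_k$, where $k$ is the total length. By (9), the secondary and higher factors multiply to $J_s$. So the generating function of the partitions is $\Lambda F$, which equals $\Pi$ by §3. ∎

For any integer $h$, the ratio $(q^hX)_\infty/(X)_\infty$ is a finite product of factors $(1-q^jX)^{\pm1}$. Hence $F$ has the form required in (2), and $\mathcal C_n$ is admissible.

**Example.** Suppose $m$ has no repeated chord. The exponential formula applied to (1) gives
$$\Omega_m=q\sum_H(q^{-1}-1)^{|H|-|m|+1}.$$
Here $H$ runs over the edge sets of connected spanning subgraphs of the crossing graph of $m$. So the number of colors with diagram $m$ is the number of spanning trees of that graph. For $n=5$, the diagram $\{13,14,25\}$ gives one color $A_1^2A_2A_3A_4A_5$. It has height $1$, and its parts differ by at least $10$.

## 5. Proof of Theorem 3

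The following equations are of the saddle-point type familiar for Nahm sums. We derive them algebraically.

**Lemma 7.** *For an admissible alphabet, let $\zeta\in\mathbb Q[[x]]$ be the unique solution of*
$$\zeta=\prod_c\beta_c^{-\ell_c},\qquad\beta_c=(1-\varepsilon_cx^{\gamma_c}\zeta^{\ell_c})^{-\varepsilon_c}.\tag{10}$$
*Then*
$$1+x_i=\prod_c\beta_c^{\gamma_{c,i}}\qquad(1\le i\le n).\tag{11}$$

*Proof.* Equation (10) determines $\zeta$ degree by degree, starting from the constant term $1$. Let $F$ be the argument of $\Lambda$ in (2), and put
$$\phi=\frac{F(qz)}{F(z)}=\frac{R(qz)}{R(z)}\prod_c(\varepsilon_cx^{\gamma_c}z^{\ell_c})_{\ell_c}^{\varepsilon_c},$$
$$\psi_i=\frac{F|_{x_i\to qx_i}}F=\frac{R|_{x_i\to qx_i}}R\prod_c(\varepsilon_cx^{\gamma_c}z^{\ell_c})_{\gamma_{c,i}}^{\varepsilon_c}.$$
Both lie in $\mathcal A$ and equal $1$ at $x=0$.

Define an operator on $\mathcal A$ by $Dg=zg(z)-q\phi\,g(qz)$. By (3), $\Lambda(F\,Dg)=0$. At $x=0$ we have $Dz^k=z^{k+1}-q^{k+1}z^k$, which is monic of degree $k+1$. So, working degree by degree in $x$, we can write
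$$\psi_i=f_i+Dg_i,\qquad f_i\in\mathbb Q[q^{\pm1}][[x]],\quad g_i\in\mathcal A.$$
Multiply by $F$ and apply $\Lambda$. This gives $\Pi|_{x_i\to qx_i}=f_i\Pi$, so $f_i=1/(1+qx_i)$.

Now put $q=1$ and $z=\zeta$, which is legitimate in $\mathcal A$. The ratios of $R$ become $1$, and $Dg_i$ vanishes by (10). What remains is (11). ∎

Put $x_1=\dots=x_n=x$ for the alphabet $\mathcal C_n$. Primary colors have degree $2\ell_c-1$, and all others have degree $2\ell_c$. So multiplying the equations (11) and using (10) gives
$$\zeta^2(1+x)^n=(1-x\zeta)^n.\tag{12}$$

**Proof of (a).** Put $x_1=\dots=x_4=x$ and $x_i=0$ for $i>5$. Let $\zeta_0(x)$ be the value of $\zeta$ at $x_5=0$. Only $\mathcal C_4$ contributes to it, so (12) holds for $\zeta_0$ with $n=4$. Taking square roots shows that $\zeta_0$ is a root of
$$H(x,z)=x^2z^2-(1+4x+x^2)z+1.$$
The discriminant $(1+x)^2(1+6x+x^2)$ is not a square in $\mathbb Q(x)$. So $H$ is irreducible over $\mathbb Q(x)$.

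The coefficient of $x_5$ in equation (11) for $i=5$ gives
$$\Psi(x,\zeta_0)=1,\qquad\Psi(x,z)=\sum_cx^{|\gamma_c|-1}z^{\ell_c}.$$
The sum is over the colors with $\gamma_{c,5}=1$ and $\gamma_{c,i}=0$ for $i>5$.

Suppose this sum is finite. By Gauss's lemma, $H$ divides $\Psi-1$ in $\mathbb Q[x,z]$. Since $H(1,z)=z^2-6z+1$, we get
$$\Psi(1,3-2\sqrt2)=\Psi(1,3+2\sqrt2)=1.$$
But $\Psi(1,z)$ is a nonempty sum of positive powers of $z$, so it is strictly increasing for $z>0$. This is a contradiction. ∎

**Proof of (b).** Suppose the alphabet agrees with $\mathcal C_n$ in degrees below $d$, including lengths and signs. By (10), the two series $\zeta$ agree in degrees below $d$. So for each color of degree below $d$, the two series $\beta_c$ agree in degrees up to $d$. A color of degree $d$ has $\beta_c=1+x^{\gamma_c}+{}$higher terms.

Compare terms of degree $d$ in $\prod_i(1+x_i)=\prod_c\beta_c^{|\gamma_c|}$. It follows that $\sum_{|\gamma_c|=d}x^{\gamma_c}$ is the same for both alphabets. If $d\ge3$ is odd, this sum is zero. Otherwise the lengths and signs agree by hypothesis. Induction on $d$ finishes the proof. ∎

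**Proof of (c).** Put all $x_i=x$, write $\zeta=e^{-2n\theta}$, and set $t=xe^{-n\theta}$. Then (12) reads $1-x\zeta=e^{-4\theta}(1+x)$. Solving for $x$ gives
$$t=\frac{\sinh2\theta}{\cosh(n-2)\theta},\qquad1-x\zeta=e^{-2\theta}\frac{\cosh n\theta}{\cosh(n-2)\theta}.$$
The product in (c) is $\prod\beta_c^{\ell_c}$ over the nonprimary colors. By (10) this equals $\zeta^{-1}(1-x\zeta)^n$, which proves the first formula.

For $n=5$ put $C=\cosh3\theta/\cosh\theta$. Then $C-1=4\sinh^2\theta=t^2C^2$, and $\cosh5\theta/\cosh3\theta=(1+t^2)C$. So $C$ is the Catalan series in $t^2$, and $\log C=\sum_{k\ge1}\binom{2k}kt^{2k}/(2k)$. Taking logarithms in the first formula gives
$$\sum_{\ell\mid k}(-1)^\ell\ell^2b_\ell=-5+\tfrac52(-1)^k\binom{2k}k.$$
Möbius inversion completes the proof. ∎

## 6. Proof of Theorem 4

We construct a second solution of (4) and (5). Following Konan [K2], we represent a secondary part by its two primary halves.

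Define $X_a$ for $a\in\mathbb Z$ by $X_i=x_i$ for $1\le i\le n$ and $X_{a+n}=qX_a$. Then $\rho X_a=X_{a+1}$. Order $\mathbb Z^2$ componentwise. A *letter* is a pair $(\alpha,\beta)$ with $0<\alpha-\beta<n$, and its weight is $qzX_\alpha X_\beta$.

The map $\sigma(\alpha,\beta)=(\beta+n,\alpha)$ is an order automorphism. It permutes the letters and multiplies their weights by $q$. Every letter is uniquely of the form
$$k_{ij}:=\sigma^{k-1}(j,i),\qquad 1\le i<j\le n,\quad k\in\mathbb Z,$$
and this letter has weight $q^kx_ix_jz$.

The relation $k_{ij}\le k'_{i'j'}$ never holds if $k'<k$, and always holds if $k'\ge k+2$. For $k'=k$ it means $i\le i'$ and $j\le j'$. For $k'=k+1$ it means $i\le j'$. Hence
$$k_{ij}\not\le k'_{i'j'}\iff k-k'\ge\Delta(ij,i'j')-1.\tag{13}$$
Similarly, since $0_{ij}=(i,j-n)$, we have for $0\le s\le n$
$$k_{ij}\not\le(s,0)\iff k\ge1-\chi(i>s).\tag{14}$$

Let $W(\alpha,\beta)$ be the total weight of the words $\lambda_1\cdots\lambda_r$, $r\ge0$, with
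$$\lambda_1\not\le\lambda_2\not\le\dots\not\le\lambda_r\not\le(\alpha,\beta).$$
For fixed $r$ the sizes $k$ of the letters are bounded below, so $W(\alpha,\beta)$ lies in our ring. Take $J_s=W(s,0)$. Then $K_s=\rho J_{s-1}=W(s,1)$.

Equation (4) follows from (13) and (14). The difference $J_s-K_s$ counts the words whose last letter is $\le(s,1)$ but not $\le(s,0)$. Such a letter is $(t,1)$ with $2\le t\le s$, and it has weight $qzx_1x_t$. The rest of the word is counted by $W(t,1)=K_t$. This proves (5), so $\Lambda F=\Pi$ by Proposition 6.

Finally, take a partition as in Theorem 4. Subtract $1,\dots,p$ from its primary parts and $p+1,p+2,\dots$ from its secondary parts, both in increasing order. As in §4, the primary parts give $P_{s-1}-P_s$, or $P_n$ if there is no part $1$. By (13) and (14), the secondary parts give exactly the words counted by $J_s$. So the generating function is $\Lambda F$. ∎

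## 7. Proof of Theorem 5

The next lemma is a version of the decomposition of fermionic sums on a finite interval studied in [FFJMM]. We include a proof.

Let $B$ be a symmetric integer matrix indexed by a finite set $I$. Put $d_c=B_{cc}$ and $Q(k)=\frac12(k^{\mathsf T}Bk-d\cdot k)$. For $u,v\in\mathbb Z^I$ define, summing over $k\in\mathbb Z_{\ge0}^I$,
$$S_u(y;q)=\sum_k\frac{q^{Q(k)+u\cdot k}\,y^k}{\prod_c(q)_{k_c}},$$
$$S_{u,v}=\sum_kq^{Q(k)+u\cdot k}\,y^k\prod_c{v_c-u_c+d_c-(Bk)_c+k_c\brack k_c}.$$

**Lemma 8.** $S_{u,v}=S_u(y;q)\,S_{-v}(y;q^{-1})$ *in* $\mathbb Q(q)[[y]]$.

*Proof.* Fix $v$, and let $\delta_c$ be the unit vector at $c$. Both families $Z_u=S_u$ and $Z_u=S_{u,v}$ satisfy
$$Z_u=Z_{u+\delta_c}+q^{u_c}y_c\,Z_{u+B\delta_c}\qquad(c\in I).$$
This follows from $Q(k+\delta_c)=Q(k)+(Bk)_c$ and, for the second family, from ${P\brack k}=q^k{P-1\brack k}+{P-1\brack k-1}$.

A solution with $Z_0=0$ vanishes identically. Indeed, if all $Z_u$ vanish in degrees below $j$, the recurrence shows that their terms of degree $j$ are independent of $u$. Therefore $S_{u,v}=CS_u$ with $C$ independent of $u$.

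Let every $u_c\to+\infty$, taking limits coefficientwise in $\mathbb Q((q))$. Then $S_u\to1$, and for any fixed integer $P$,
$$q^{u_ck_c}{P-u_c+k_c\brack k_c}\longrightarrow\frac{q^{Pk_c}}{(q^{-1};q^{-1})_{k_c}}.$$
The exponent of $q$ in the limit of $S_{u,v}$ is $Q(k)+(v+d-Bk)\cdot k=-Q(k)+v\cdot k$. So $C=S_{-v}(y;q^{-1})$. ∎

Let $I$ be the set of primary and secondary colors. Take $k=(a,m)$, $y_c=x^{\gamma_c}$ and
$$B_{cc'}=1+\chi(c=c'\text{ is secondary})-\chi(c,c'\text{ are crossing chords}).$$
Then $d_c=|\gamma_c|$ and $E(a,m)=Q(k)+d\cdot k$. So Theorem 1 says
$$\sum_{u\in U}\operatorname{sgn}(u)\,S_{d+u}(y;q)=\prod_i(-qx_i)_\infty.$$
The coefficients are rational in $q$, so we may replace $q$ by $q^{-1}$. The right side becomes $\prod_i1/(-x_i)_\infty$.

Next replace $x_i$ by $q^{L_i+1}x_i$. Extend $(L_i)$ to a vector $L\in\mathbb Z^I$ by $L_{ij}=L_i+L_j$. We obtain
$$\sum_{u'\in U}\operatorname{sgn}(u')\,S_{u'-L}(y;q^{-1})=\prod_i\frac1{(-q^{L_i+1}x_i)_\infty}.$$
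Multiplying the last two displays and using Lemma 8 gives
$$\sum_{u,u'\in U}\operatorname{sgn}(u)\operatorname{sgn}(u')\,S_{d+u,\,L-u'}=\prod_i(-qx_i)_{L_i}.$$
Here $(Bk)_i=\tau$ and $(Bk)_{ij}=\tau+m_{ij}-\kappa_{ij}$. Comparing coefficients of $x^N$ proves Theorem 5. ∎

**Remark.** With $q$ inverted, the crossing sum of §3 is the one used by Ismail, Stanton and Viennot [ISV] for integrals of products of continuous $q$-Hermite polynomials. Formula (8) then corresponds to the Askey–Wilson integral. From this point of view, the quaternary color of [AAB] is the factor $(abcd)_\infty$ in the value of that integral.

## References

[AAB] K. Alladi, G. E. Andrews, A. Berkovich, *A new four parameter q-series identity and its partition implications*, Invent. Math. 153 (2003), 231–260; arXiv:math/0205055.

[AAG] K. Alladi, G. E. Andrews, B. Gordon, *Generalizations and refinements of a partition theorem of Göllnitz*, J. Reine Angew. Math. 460 (1995), 165–188.

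[AB] K. Alladi, A. Berkovich, *A double bounded key identity for Göllnitz's (big) partition theorem*, arXiv:math/0007001.

[AG] K. Alladi, B. Gordon, *Generalizations of Schur's partition theorem*, Manuscripta Math. 79 (1993), 113–126.

[BR] A. Berkovich, A. Riese, *A computer proof of a polynomial identity implying a partition theorem of Göllnitz*, arXiv:math/0102106.

[CL] S. Corteel, J. Lovejoy, *An iterative-bijective approach to generalizations of Schur's theorem*, European J. Combin. 27 (2006), 496–512.

[E] A. I. Efimov, *Cohomological Hall algebra of a symmetric quiver*, Compos. Math. 148 (2012), 1133–1146; arXiv:1103.2736.

[FFJMM] B. Feigin, E. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian*, arXiv:0812.2306.

[ISV] M. E. H. Ismail, D. Stanton, G. Viennot, *The combinatorics of q-Hermite polynomials and the Askey–Wilson integral*, European J. Combin. 8 (1987), 379–392.

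[K1] I. Konan, *Beyond Göllnitz' theorem I: a bijective approach*, arXiv:1909.00364.

[K2] I. Konan, *Beyond Göllnitz' theorem II: arbitrarily many primary colors*, arXiv:1912.06702.

[K3] I. Konan, *A bijective proof and generalization of Siladić's theorem*, arXiv:1906.00089.
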